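\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\def\F{\mathbb F}
\def\P{\mathbb P}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\len}{length}

\title{On switchings and liftings of finite presemifields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that, for every finite presemifield, any proper subspace of the components of the multiplication defines a normal and absolutely irreducible variety. We deduce that a planar quadratic map of $\F_q^n$ ($n\ge3$, $n\ne4,6,8$) has at most $C(n)$ inequivalent switchings in any direction, where $C(n)$ does not depend on $q$. The same holds for arbitrary presemifields of dimension prime to $6$. Also, we show that in large characteristic every lifting, of the kind recently used to prove Kantor's conjecture, produces only semifields which are at most two--dimensional over a nucleus. In particular, it produces no semifield of odd dimension, and no commutative semifields other than fields and Dickson semifields.
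\end{abstract}

\section{Introduction}

A finite {\em presemifield} of dimension $n$ over $\F_q$ is the space $\F_q^n$ with an $\F_q$--bilinear multiplication without zero divisors. It is a {\em semifield} if the multiplication has an identity. Two multiplications $\bullet$ and $\star$ are {\em isotopic} if $M(x)\star N(y)=L(x\bullet y)$ for some additive permutations $M,N,L$, and {\em strongly isotopic} if this holds with $M=N$. We say that a presemifield has {\em rank two} if an isotopic semifield has a nucleus containing $\F_{q^{n/2}}$; thus fields of even degree are included.

For $q$ odd, the commutative presemifields are the polarizations of the {\em planar} quadratic maps, or planar Dembowski--Ostrom polynomials. Strong isotopy corresponds to CCZ--equivalence of these maps \cite{BH}. An isotopy class contains at most two strong isotopy classes \cite{CH}, and Marino and Polverino \cite{MP} gave an infinite family where two occur. They did so by proving that one family of commutative semifields is contained, up to isotopy, in an earlier one. Few different families are known, and a central problem is to find a general way of producing many.

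Two such ways have been considered. In a {\em switching} one changes a single coordinate of the product. Switchings of planar maps were studied by Pott and Zhou \cite{PZ}. Switchings of finite fields were studied by Hou, \"Ozbudak and Zhou \cite{HOZ}, who found families in dimension at most four. In a {\em lifting} one inserts an arbitrary rank two semifield into a fixed larger space of matrices; the first example is due to Hiramine, Matsumoto and Oyama \cite{HMO}, and further ones are in \cite{KSZ1}.

Kantor \cite{K2} conjectured that the number of isotopy classes of semifields of order $N$ is not bounded by a polynomial in $N$. For even order this holds even for commutative semifields \cite{KW,K1}. For odd order it has just been proved by K\"olsch, Santonastaso and Zhou \cite{KSZ2}, by a construction in which liftings occur again (see Section 3). Their semifields have even dimension and are not commutative, and they ask what happens in the commutative case \cite[Problem 5.1]{KSZ2}. There, the family of G\"olo\u{g}lu and K\"olsch \cite{GK} gives about $N^{1/4}$ classes.

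\medskip

In this paper we study switchings and liftings of {\em arbitrary} presemifields. No classification is available for this purpose: the one stated in \cite{Me} for prime dimension and large $q$ has been disproved by Nagy and Zhou \cite{NZ}. Our tool is a structure theorem valid for every finite presemifield. If at least one of the $n$ equations $x\bullet y=0$ is omitted, then the remaining ones define a normal, absolutely irreducible variety (Theorem \ref{thm:irr}).

From this we obtain a bound, depending only on $n$, for the number of switchings in a given direction. It holds for all presemifields when $\gcd(n,6)=1$ (Theorem \ref{thm:sw}), and for commutative switchings when $q$ is odd and $n\neq 2,4,6,8$ (Theorem \ref{thm:swcomm}). Without commutativity there is no such bound in any even dimension. We then prove that, in large characteristic, liftings never leave the class of rank two presemifields (Theorem \ref{thm:lift}).

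We do not solve Problem 5.1 of \cite{KSZ2}. Our results show that, in large characteristic, a superpolynomial family of commutative semifields, or of semifields of odd dimension, cannot come from liftings.

\section{Preliminary results}

Throughout, $k=\F_q$ has characteristic $p$, $\bar k$ is its algebraic closure, and $V=k^n$ with $n\ge2$. A point with coordinates in $k$ is {\em rational}. On objects over $\bar k$, {\em Frobenius} raises the coefficients to the $q$--th power.

By a {\em spread set} we mean an $n$--dimensional $k$--space $U$ of bilinear forms on $V\times V$ whose nonzero elements are nondegenerate. The multiplication
$$x\bullet y=(B_1(x,y),\dots,B_n(x,y))$$
defines a presemifield if and only if $B_1,\dots,B_n$ is a basis of a spread set, whose elements we call the {\em components} of $\bullet$. The presemifield is commutative if and only if they are symmetric. Their matrices form the usual spread set of a presemifield in the same Knuth orbit \cite{Kn}.

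\medskip

Let $A=k[t_1,\dots,t_r]$. The Cartier operator is the $k$--linear map $\cC:A\to A$ which sends $\prod t_i^{q\beta_i+q-1}$ to $\prod t_i^{\beta_i}$ and all other monomials to $0$. It satisfies $\cC(a^qb)=a\,\cC(b)$. As in the proof of the Chevalley--Warning theorem,
\begin{equation}\label{eq:sum}
\sum_{P\in k^r}a(P)=(-1)^r\cC(a)\qquad\mbox{if }\deg a\le r(q-1).
\end{equation}

The link between point counts and Frobenius splittings is due to Knutson \cite{Knut}. The next lemma is related to results on compatible ideals in \cite{DN}. We prove it by a trace argument in the style of Anderson \cite{An}.

\begin{lemma}\label{lem:trace}
Let $g,h\in A$ be homogeneous, with $\deg gh=r$ and $\cC((gh)^{q-1})\ne0$. Let $I$ be a proper homogeneous ideal with $\cC(g^{q-1}I)\subseteq I$. Then $I$ has a rational zero $P$ with $h(P)\neq0$.
\end{lemma}
\begin{proof}
For $a\in A$, the map $\psi_a:b\mapsto\cC(g^{q-1}ab)$ acts on $A/I$. Let $M_D$ be the image in $A/I$ of the polynomials of degree at most $D$. For all large $D$ we have $\psi_a(M_{D+1})\subseteq M_D$. Hence the trace of $\psi_a$ on $M_D$ is independent of $D$, for $D$ large. We denote it by $\tr\psi_a$. It is linear in $a$ and vanishes for $a\in I$.

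We have $\psi_{t_i^qa}=t_i\circ\psi_a$ and $\psi_{t_ia}=\psi_a\circ t_i$. These are the two compositions of $t_i:M_D\to M_{D+1}$ and $\psi_a:M_{D+1}\to M_D$, so they have the same trace. Thus $\tr\psi_a=0$ for all $a\in I+(t_1^q-t_1,\dots,t_r^q-t_r)$. This ideal consists of all polynomials vanishing at the rational zeros of $I$.

Now take $a=h^{q-1}$. Then $\psi_a$ lowers the degree of each form of positive degree and sends $1$ to a nonzero constant. Hence $\tr\psi_a\ne0$, and the assertion follows.
\end{proof}

The second lemma is needed only in Section 6.

\begin{lemma}\label{lem:codim2}
Let $n\ge4$ be even. There is a constant $p_0(n)$ with the following property. Let $p\ge p_0(n)$, and let $\Delta\subset\P^{n-1}$ be a nonempty closed set defined over $k$, of pure codimension $2$ and degree at most $n/2$, without rational points. Then $\Delta$ is a union of $n/2$ linear spaces with empty intersection, permuted transitively by Frobenius.
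\end{lemma}
\begin{proof}
Taking cones over $\Delta$, we see that it is the zero set of forms of degree $n/2$. Suppose that $\deg\Delta<n/2$, or that some component over $\bar k$ is not linear. Then $\Delta$ also lies on a hypersurface $b=0$ of degree $n/2-1$. (In the second case, use the cone over that component from a general point of it.) All these forms can be chosen over $k$. We show that this forces a rational point.

Consider first the same data over a field of characteristic zero. Let $\mathfrak a$ be the ideal sheaf generated by the forms of degree $n/2$, and let $\mathcal J$ be the multiplier ideal of $\mathfrak a^{2-\varepsilon}(b)^{\varepsilon}$, with $\varepsilon>0$ small and rational. It is trivial outside $\Delta$. It is nontrivial along $\Delta$, since $\Delta$ has codimension $2$. As
$$(2-\varepsilon)\frac n2+\varepsilon\Big(\frac n2-1\Big)<n,$$
Nadel's vanishing theorem \cite[Sec. 9.4]{La} gives $H^i(\P^{n-1},\mathcal J)=0$ for $i>0$. So $\mathcal J$ defines a scheme $\Delta'$ with support $\Delta$ such that
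\begin{equation}\label{eq:coh}
\dim H^0(\cO_{\Delta'})=1,\qquad H^i(\cO_{\Delta'})=0\quad(i>0).
\end{equation}

The tuples of forms in question make up a constructible subset of an affine space over $\mathbb Z$. Apply the above at its generic points of characteristic zero. By generic flatness, semicontinuity and Noetherian induction, a scheme $\Delta'$ with support $\Delta$ satisfying (\ref{eq:coh}) exists over the field of definition of the tuple in all but finitely many characteristics. By Fulton's formula \cite{Fu}, $|\Delta'(k)|$ modulo $p$ is the alternating sum of the traces of the $q$--th power map on the spaces $H^i(\cO_{\Delta'})$. Hence $|\Delta(k)|\equiv1\pmod p$, a contradiction.

So $\Delta$ consists of $n/2$ linear spaces. The same applies to each Frobenius orbit of components, so there is only one orbit. The intersection of the components is a linear space defined over $k$, and is therefore empty.
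\end{proof}

\section{Switchings and liftings}

The two constructions can be described as follows.

\bigskip

\noindent{\em Switchings} \cite{PZ,HOZ}.\quad Let $0\neq\xi\in V$. A switching of a presemifield $(V,+,\bullet)$ in the direction $\xi$ is a presemifield with multiplication
$$x\bullet y+B(x,y)\,\xi,$$
where $B$ is a $k$--bilinear form. For a planar quadratic map $F$, the commutative switchings are the planar maps $F(x)+G(x)\xi$, with $G$ a quadratic form over $k$.

The linear functionals vanishing on $\xi$ give an $(n-1)$--dimensional space $W$ of components common to all these presemifields. We call a spread set containing $W$ a {\em completion} of $W$. Switchings giving the same completion are strongly isotopic, so it suffices to count completions.

\bigskip

\noindent{\em Liftings}.\quad A lifting of dimension $n$ from $\F_{q^m}$ is a pair $(\cL,\pi)$, where $\cL$ is a $k$--space of bilinear forms on $V\times V$ of dimension $n+2m$, and
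$$\pi:\cL\longrightarrow M_2(\F_{q^m})$$
is a surjective $k$--linear map sending each nonzero degenerate form to a matrix of rank one. Let $\Sigma\subset M_2(\F_{q^m})$ be any $k$--space of dimension $2m$ whose nonzero elements are invertible. Then $\pi^{-1}(\Sigma)$ is a spread set, which we say is {\em produced} by the lifting.

\bigskip

Regarding linear maps as bilinear forms, we have the following examples.
\begin{itemize}
\item[$i)$] In \cite{HMO}, $\cL$ consists of the matrices $\left(\begin{smallmatrix}u&v\\ w&u^{q^m}\end{smallmatrix}\right)$ over $\F_{q^{2m}}$. The map $\pi$ retains $(v,w)$, and the determinant on its image is $vw$ modulo $\F_{q^m}$.
\item[$ii)$] In \cite[Sec. 3]{KSZ1}, $\cL$ consists of the skew polynomials of degree at most $s$ over $\F_{q^{2m}}$, and $n=2ms$. The map $\pi$ retains the first and the last coefficient.
\item[$iii)$] The spread sets of \cite{KSZ2} lie in $M_2(\F_{q^{n/2}})$. By \cite[Thm. 3.3]{KSZ2}, each contains a subspace $W$ of codimension $2$ which is totally singular for the hyperbolic form $\Tr_{\F_{q^{n/2}}/k}\circ\det$, and induces an anisotropic plane in $W^\perp/W$. So it is produced by the lifting $W^\perp\to W^\perp/W\simeq M_2(k)$.
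\end{itemize}

\begin{remark}\label{rem:many}
{\rm By $ii)$, liftings from $k$ exist in every even dimension. For such a lifting, the preimage of the scalar matrices has at least $q(q-1)/2$ completions, one for each subfield of order $q^2$ of $M_2(k)$.}
\end{remark}

\section{The irreducibility theorem}

Let $W$ be a proper subspace of a spread set $U$. Choose a basis $B_1,\dots,B_n$ of $U$ such that $B_1,\dots,B_s$ is a basis of $W$, and put
$$R=k[x_1,\dots,x_n,y_1,\dots,y_n]/(B_1,\dots,B_s),\qquad \bar R=R\otimes_k\bar k.$$

\begin{theorem}\label{thm:irr}
For every $q$ and every $s<n$, the ring $\bar R$ is a normal domain of dimension $2n-s$.
\end{theorem}
\begin{proof}
Put $g=B_1\cdots B_s$ and $h=B_{s+1}\cdots B_n$. The forms $B_1,\dots,B_n$ have exactly $2q^n-1$ common rational zeros, so the values of $\prod(1-B_i^{q-1})$ on $k^{2n}$ add up to $-1$. By (\ref{eq:sum}), $\cC((gh)^{q-1})$ is a nonzero constant.

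For $i\le s$ the polynomial $g^{q-1}B_i$ is divisible by $B_i^q$. Hence $b\mapsto\cC(g^{q-1}b)$ induces an additive map $\varphi:R\to R$ with
$$\varphi(a^qb)=a\,\varphi(b),\qquad \varphi(h^{q-1})\in k^*.$$
Thus $a^q=0$ implies $a=0$, and $R$ is reduced. The rule $\varphi(b/c)=\varphi(bc^{q-1})/c$ extends $\varphi$ to the total ring of fractions, and the first identity remains true.

Let $\widetilde R$ be the normalization of $R$, and let $\mathfrak c=\{c\in R\,|\ c\widetilde R\subseteq R\}$ be the conductor. It is a homogeneous ideal, whose zeros are the points where $R$ is not normal. As usual for Frobenius splittings (cf. \cite[Sec. 1.2]{BK}), we have $\varphi(\mathfrak c)\subseteq\mathfrak c$, because $a\varphi(c)=\varphi(a^qc)\in R$ for $c\in\mathfrak c$ and $a\in\widetilde R$.

Suppose that $\mathfrak c\ne R$. By Lemma \ref{lem:trace}, $\mathfrak c$ has a rational zero $(x,y)$ with $h(x,y)\ne0$. Then $x\ne0$, so the linear forms $B_1(x,\cdot),\dots,B_s(x,\cdot)$ are independent. By the Jacobian criterion $R$ is smooth at $(x,y)$, a contradiction.

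So $R$ is normal, and so is $\bar R$, since $k$ is perfect. Being graded with $\bar R_0=\bar k$, it is a domain. Its dimension can be computed at a smooth point $(x,0)$ with $0\ne x\in V$.
\end{proof}

The hypothesis $s<n$ is needed: for a field, all $n$ equations together become $x_1y_1=\dots=x_ny_n=0$ over $\bar k$.

\begin{cor}\label{cor:null}
Let $\Phi\in k[x,y]$ have bidegree $(a,a)$, and let $q>an$. If $\Phi$ vanishes at all rational zeros of $W$, then $\Phi\in(B_1,\dots,B_s)$. In particular, for $q>n$, a bilinear form vanishing at these zeros belongs to $W$.
\end{cor}
\begin{proof}
Let $M(x)$ be the $s\times n$ matrix with rows $B_i(x,\cdot)$. Cramer's rule gives vectors $\eta_1,\dots,\eta_{n-s}$ of forms of degree $s$ over $k$ which lie in the kernel of $M(x)$, and span it for general $x$. The polynomial $\Phi(x,\sum t_j\eta_j(x))$ has degree less than $q$ in each variable and vanishes at all rational points, so it is zero. Hence $\Phi$ vanishes on a nonempty open subset of ${\rm Spec}\,\bar R$, and Theorem \ref{thm:irr} applies.
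\end{proof}

Let now $q$ be odd, and let $\cS$ be the space of symmetric bilinear forms over $\bar k$. We identify a form with its matrix, and regard $B\in\cS$ as the linear function $B(S)=\frac12\tr(BS)$ of a symmetric matrix $S$. Then $B(xy^T+yx^T)=B(x,y)$.

\begin{prop}\label{prop:quad}
Suppose that $W\subset\cS$. Let $\Phi$ be a quadratic form in the entries of a symmetric matrix such that $\Phi(xy^T+yx^T)=0$ in $\bar R$. Then $\Phi=\sum_{i\le s}B_iC_i$ with $C_i\in\cS$. In other words, the natural map ${\rm Sym}^2(\cS/\bar kW)\to\bar R$ is injective.
\end{prop}
\begin{proof}
We have $\Phi(xy^T+yx^T)=\sum B_i(x,y)C_i(x,y)$ with $C_i$ bilinear. Exchanging $x$ and $y$ and averaging, we may take $C_i\in\cS$. Over $\bar k$, the matrices $xy^T+yx^T$ are all the symmetric matrices of rank at most two. So the quadratic form $\Phi-\sum B_iC_i$ vanishes at $S$, $S'$ and $S+S'$ whenever $S$ and $S'$ have rank one. These matrices span the whole space, so the form is zero.
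\end{proof}

\begin{remark}
{\rm Corollary \ref{cor:null} needs some bound on $q$. Let $q=3$ and $V=\F_{3^m}^2$ with $m\ge3$, and write $x=(a,b)$, $y=(c,d)$. The coordinates of $ad+bc$ span half of the components of $\F_{3^{2m}}$. The identity
$$ac\,(ad^3+cb^3)-bd\,(a^3d+c^3b)=(cd-ab)(ad-bc)(ad+bc)$$
gives quadratic relations, valid at their rational zeros, among independent symmetric $\F_3$--bilinear forms. By Proposition \ref{prop:quad}, these do not hold in $R$.}
\end{remark}

\section{The switching issue}

In this section $n\ge3$, and $W$ has dimension $n-1$ and at least one completion, so that Theorem \ref{thm:irr} applies. We want to bound the number of completions in terms of $n$. Since there are fewer than $q^{n^2}$ of them, we may and do assume that $q$ is large with respect to $n$.

\subsubsection*{The type of a completion}

Let $\eta(x)$ be the vector of signed maximal minors of the matrix with rows $B_1(x,\cdot),\dots,B_{n-1}(x,\cdot)$. Outside the zero set of $\eta$, the variety ${\rm Spec}\,\bar R$ has coordinates $(x,\tau)$, where $y=\tau\eta(x)$. For a bilinear form $\ell$ put $J_\ell(x)=\ell(x,\eta(x))$, so that
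\begin{equation}\label{eq:tau}
\ell=\tau J_\ell
\end{equation}
in the field of fractions of $\bar R$.

Let $W+\langle\ell\rangle$ be a completion. Then $J_\ell(x)$ is, up to sign, the determinant of the left multiplication by $x$. It has degree $n$ and no nonzero rational zero. As in \cite{Me}, it is irreducible over $k$ by the Chevalley--Warning theorem, and not absolutely irreducible by the Lang--Weil theorem \cite{LW}. Hence
$$J_\ell=f_1\cdots f_d,\qquad d\ge2,\quad d\mid n,$$
where the $f_i$ are pairwise nonproportional, absolutely irreducible forms of degree $n/d$, and Frobenius sends $f_i$ to $f_{i+1}$ (indices modulo $d$). We fix $\ell$ and such a factorization for each completion. By (\ref{eq:tau}), distinct completions have nonproportional determinants, which therefore have no common factor over $\bar k$.

Let $\cE$ be the set of height one primes of $\bar R$ containing all coordinates of $\eta$, and let $v_P$ be the valuation at $P$. The {\em type} of the completion consists of $d$ and the integers $v_P(f_i)$, for $P\in\cE$ and $1\le i\le d$.

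Each $P\in\cE$ contains $J_\ell$. By B\'ezout's theorem, the divisor of $J_\ell$ on ${\rm Proj}\,\bar R\subset\P^{2n-1}$ has degree $n2^{n-1}$. This number bounds $|\cE|$ and all $v_P(f_i)$. Hence {\em the number of types is bounded in terms of $n$}.

\begin{lemma}\label{lem:mix}
Let $W+\langle\ell\rangle$ and $W+\langle\ell'\rangle$ be distinct completions of the same type, with factors $f_i$ and $f_i'$. Put $g_i=f_i'/f_i$. Then
\begin{itemize}
\item[$i)$] for each $T\subseteq\{1,\dots,d\}$, the element $\ell\prod_{i\in T}g_i$ is the class in $\bar R$ of a bilinear form;
\item[$ii)$] if $n\ne4$, then $d\le3$.
\end{itemize}
\end{lemma}
\begin{proof}
$i)$\quad At a prime $P\in\cE$ the element has valuation $v_P(\ell)\ge0$. By (\ref{eq:tau}) it equals $\tau\prod_{i\in T}f_i'\prod_{i\notin T}f_i$, which is regular at all other height one primes. Since $\bar R$ is normal, it belongs to $\bar R$. Its bidegree is $(1,1)$.

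\smallskip
$ii)$\quad In $\bar k[x]$, let $\mathfrak d$ be the ideal generated by the coordinates of $\eta$, and let $\mathfrak a_i=(f_i,f_i')$. Substituting $y=\eta(x)$ in the forms of $i)$, we get
$$\mathfrak a_1\cdots\mathfrak a_d\subseteq\mathfrak d.$$
So $\mathfrak d$ has codimension $2$, and by the Hilbert--Burch theorem \cite[Thm. 20.15]{Ei} its degree is $n(n-1)/2$. Each $\mathfrak a_i$ has codimension $2$ and degree $(n/d)^2$.

Let $\mathfrak p$ be a minimal prime of $\mathfrak d$, with two--dimensional regular local ring $O$. We claim that at most two of the $f_i$ lie in $\mathfrak p$. Let $\mathfrak p^{[q]}$ be the ideal generated by the $q$--th powers of the elements of $\mathfrak p$. It is $\mathfrak p$--primary, since the $q$--th power map of $\bar k[x]$ is flat. If three of the $f_i$ were in $\mathfrak p$, then $J_\ell^{q-1}\in\mathfrak p^{2q-1}O\subseteq\mathfrak p^{[q]}O$. Hence
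$$J_\ell^{q-1}\in\mathfrak p^{[q]}\subseteq(x_1^q,\dots,x_n^q),$$
and $\cC(J_\ell^{q-1})=0$. This contradicts (\ref{eq:sum}), because the values of $J_\ell^{q-1}$ add up to $-1$.

For ideals $\mathfrak a,\mathfrak b$ of $O$ of finite colength, each with two generators, we have
$$\len(O/\mathfrak{ab})\le\len(O/\mathfrak b)+2\len(O/\mathfrak a),$$
and the same with $\mathfrak a$ and $\mathfrak b$ exchanged. Averaging and using the claim, we obtain $\len(O/\mathfrak dO)\le\frac32\sum_i\len(O/\mathfrak a_iO)$. Multiply by $\deg\mathfrak p$ and sum over $\mathfrak p$:
$$\frac{n(n-1)}2\le\frac32\,d\,\Big(\frac nd\Big)^2.$$
Thus $d\le3n/(n-1)$, which is less than $4$ for $n\ge5$. For $n=3$ there is nothing to prove.
\end{proof}

\subsubsection*{The rigidity theorems}

\begin{theorem}\label{thm:sw}
Let $\gcd(n,6)=1$. There is a constant $C(n)$ such that, for every $q$, a space of bilinear forms on $\F_q^n$ of dimension $n-1$ lies in at most $C(n)$ spread sets.
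\end{theorem}
\begin{proof}
Every divisor $d\ge2$ of $n$ is at least $5$. By Lemma \ref{lem:mix}, distinct completions have distinct types.
\end{proof}

By Remark \ref{rem:many} this fails for every even $n$. Commutativity restores it.

\begin{theorem}\label{thm:swcomm}
Let $n\ge3$ and $n\ne4,6,8$. There is a constant $C(n)$ such that, for every odd $q$, a space of symmetric forms on $\F_q^n$ of dimension $n-1$ lies in at most $C(n)$ spread sets of symmetric forms.
\end{theorem}
\begin{proof}
By way of contradiction, suppose that three symmetric completions have the same type. By Lemma \ref{lem:mix}, $d=2$ or $d=3$. The exchange of $x$ and $y$ induces an involution $\iota$ of $\bar R$ which commutes with Frobenius.

Take two of the completions, with the notation of Lemma \ref{lem:mix}. Outside the zero set of $\eta$, the equations $f_i=0$ and $f'_i=0$ define $2d$ distinct prime divisors of ${\rm Spec}\,\bar R$, with closures $A_i$ and $A_i'$. Since the types agree,
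$${\rm div}(g_i)=A_i'-A_i.$$
The product $g_1\cdots g_d=\ell'/\ell$ is fixed by $\iota$, so $\iota$ permutes the $A_i$ and permutes the $A_i'$. As it commutes with Frobenius, $\iota(A_i)=A_{i+u}$ with $2u\equiv0\pmod d$. The shift $u$ depends only on the completion. Two of our three completions have the same shift, and we keep these two. Then $\iota(g_i)/g_{i+u}$ has trivial divisor. It is therefore a unit of $\bar R$, that is, a constant.

If $u=0$, then $\iota(g_i)=\varepsilon g_i$, where $\varepsilon=\pm1$ does not depend on $i$ and $\varepsilon^d=1$. Suppose that $\varepsilon=1$. Then $\ell$, $\ell g_1$, $\ell g_2$ and $\ell g_1g_2$ are classes of symmetric forms, and
$$\ell\cdot(\ell g_1g_2)=(\ell g_1)\cdot(\ell g_2).$$
By Proposition \ref{prop:quad} this identity holds in the symmetric algebra of $\cS/\bar kW$. Unique factorization makes $g_1$ or $g_2$ constant, a contradiction.

So $d=2$, and either $u=0$ and $\varepsilon=-1$, or $u=1$. Write $\ell g_1=\sigma+\omega$, with $\sigma$ symmetric and $\omega$ alternating, both over $\F_{q^2}$. Then $\ell g_2=\sigma'+\omega'$, where $\sigma'$ and $\omega'$ are the conjugates of $\sigma$ and $\omega$. Taking the $\iota$--invariant part of the product of these two forms, we get
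\begin{equation}\label{eq:omega}
\omega\omega'=Q\quad\mbox{in }\bar R,\qquad\mbox{where } Q=\ell\ell'-\sigma\sigma'.
\end{equation}

Let $\Omega,\Omega'$ be the matrices of $\omega,\omega'$. For $S=xy^T+yx^T$ we have
$$\omega(x,y)\,\omega'(x,y)=\tfrac12\tr(\Omega S\Omega'S).$$
The differential at $S$ of the quadratic form on the right is the symmetric form
$$H(S)=\Omega S\Omega'+\Omega'S\Omega,$$
and the linear map $H$ is defined over $k$. Let $W^\circ$ be the space of symmetric matrices over $k$ annihilated by $W$. Applying Proposition \ref{prop:quad} to (\ref{eq:omega}) and differentiating, we obtain
\begin{equation}\label{eq:H}
H(S)\equiv dQ_S\pmod W\qquad\mbox{for all }S\in W^\circ.
\end{equation}

Suppose that $u=0$ and $\varepsilon=-1$. We may take $\sigma=0$, so that $dQ_S=\ell'(S)\ell+\ell(S)\ell'$. By Corollary \ref{cor:null}, there are two rational zeros of $W$ at which $(\ell,\ell')$ takes independent values. A combination of the two matrices $xy^T+yx^T$ gives $S\in W^\circ$ of rank at most $4$ with $\ell(S)=0$ and $\ell'(S)=1$. By (\ref{eq:H}), $H(S)$ is a nonzero element of the spread set $W+\langle\ell\rangle$, and it has rank at most $8$. But $n$ is even, so $n\ge10$, a contradiction.

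Finally, suppose that $u=1$. Then $\sigma-\omega\equiv c(\sigma'+\omega')$ modulo $\bar kW$ for a constant $c\neq0$, whence $\sigma\equiv c\sigma'$ and $\omega=-c\omega'$. Also $\omega\ne0$, since $g_1/g_2$ is not constant.

Modulo $W$, the form $Q$ has rank at least $2$. Otherwise, by (\ref{eq:omega}), $\omega^2$ would be the square of a symmetric form in the domain $\bar R$, forcing $\omega=0$. Now $Q\equiv\ell\ell'-c^{-1}\sigma^2$. Whether or not $\sigma$ depends on $\ell$ and $\ell'$, it follows that the forms $dQ_S$, for $S\in W^\circ$, make up modulo $W$ a space of dimension at most $3$ which contains $\ell$.

By (\ref{eq:H}), some $H(S)$ is a nonzero element of $W+\langle\ell\rangle$. It is a multiple of $\Omega S\Omega$, so $\Omega$ is invertible and $H$ is injective. Comparing dimensions in (\ref{eq:H}), we get
$$\frac{n(n+1)}2-(n-1)\le(n-1)+3.$$
Hence $n\le3$, which is impossible since $n$ is even.
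\end{proof}

By Section 3 we can state the following result.

\begin{cor}
Let $q$ be odd, $n\ge3$ and $n\neq4,6,8$. The switchings of a planar quadratic map of $\F_q^n$ in a given direction fall into at most $C(n)$ CCZ--equivalence classes.
\end{cor}

\section{Liftings}

In this section $q$ is odd, $q>2n$, and $(\cL,\pi)$ is a lifting of dimension $n$ from $\F_{q^m}$. The space $W=\ker\pi$ has dimension $s=n-2m$ and lies in a spread set. We first turn the lifting into a polynomial identity.

\begin{prop}\label{prop:z}
The space $\cL$ contains a nonsymmetric form. Moreover, there are a nondegenerate symmetric $2n\times2n$ matrix $G$ over $k$ and a $2n\times n$ matrix $Z(x)$ of linear forms over $k$ such that
\begin{equation}\label{eq:Z}
Z(x)^TG\,Z(x)=0,
\end{equation}
and the span of the coordinates of $Z(x)y$ contains $\cL$.
\end{prop}
\begin{proof}
The space $\cL/W$ has dimension $4m$ and carries the nondegenerate quadratic form $Q=\Tr_{\F_{q^m}/k}\circ\det\circ\,\pi$. Let $Q^*$ be the dual form. For $0\ne x\in V$, the forms $B\in\cL$ with $B(x,\cdot)=0$ make up a space of dimension $2m$. By the definition of a lifting, it maps injectively onto a maximal totally singular subspace of $\cL/W$. If $(x,y)$ is a rational zero of $W$, then the functional $B\mapsto B(x,y)$ on $\cL/W$ annihilates this subspace. Hence it is singular for $Q^*$.

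Let $\ell_1,\dots,\ell_{4m}$ be a basis of $\cL$ modulo $W$. By Corollary \ref{cor:null},
$$Q^*(\ell_1,\dots,\ell_{4m})-\sum_{i=1}^sB_iC_i=0$$
for some bilinear forms $C_i$. The first assertion follows from Proposition \ref{prop:quad}. For the second, let $Z(x)y$ be the vector of the $4m+2s=2n$ forms $\ell_j,B_i,C_i$, and let $G$ be the Gram matrix of the quadratic form on the left.
\end{proof}

Let $\Delta\subset\P^{n-1}$ be the set of points where $Z(x)$ has rank less than $n$. It has no rational points, since $\cL$ contains a spread set. The next argument exhibits its Chow form as a Pfaffian, as in \cite{ES}.

\begin{lemma}\label{lem:even}
The set $\Delta$ has codimension at least $2$, and $n$ is even. The components of codimension $2$ have total degree at most $n/2$.
\end{lemma}
\begin{proof}
Suppose that the maximal minors of $Z(x)$ have a nonconstant greatest common divisor. It is defined over $k$ and has no nonzero rational zero, so it has degree $n$ by the Chevalley--Warning theorem. Then all minors are proportional, and the image of $Z(x)$ is the same for all $0\ne x\in V$. So the coordinates of $Z(x)y$ span a space of dimension $n<\dim\cL$, a contradiction. Hence $\Delta$ has codimension at least $2$.

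By (\ref{eq:Z}), the matrix $N(x,x')=Z(x)^TG\,Z(x')$ is alternating, and it depends linearly on $x\wedge x'$. We claim that it is singular if and only if the line $\langle x,x'\rangle$ meets $\Delta$. If the line meets $\Delta$, take $x$ to be a common point.

Conversely, let $x\notin\Delta$ and $Y=\ker N(x,x')\neq0$. The image of $Z(x)$ is its own orthogonal complement. So for each $y\in Y$ there is a unique $y'$ with $Z(x')y=Z(x)y'$. Moreover
$$N(x,x')y'=-Z(x')^TG\,Z(x)y'=-Z(x')^TG\,Z(x')y=0.$$
Thus $y\mapsto y'$ is an endomorphism of $Y$. If $c\in\bar k$ is one of its eigenvalues, then $x'-cx\in\Delta$. This proves the claim.

A general line misses $\Delta$, so $n$ is even. In a general plane, take a general point $x$. The Pfaffian of $N(x,\cdot)$ is a nonzero form of degree $n/2$ on this plane. It vanishes on the distinct lines joining $x$ to the points of $\Delta$ in the plane, and the last assertion follows.
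\end{proof}

Finally, we can prove the characterization of rank two.

\begin{theorem}\label{thm:lift}
Let $p$ be sufficiently large with respect to $n$, and let $(\cL,\pi)$ be any lifting of dimension $n$. Then $n$ is even, and the field $K=\F_{q^{n/2}}$ acts $k$--linearly on each factor of $V\times V$ in such a way that
$$B(ax,y)=B(x,ay)\qquad\mbox{for all }B\in\cL,\ a\in K.$$
In particular, every presemifield produced by the lifting has rank two.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:even} $n$ is even, and we may assume that $n\ge4$. Put $A=\bar k[x]$. Since $\Delta$ has codimension at least $2$, the Buchsbaum--Eisenbud criterion \cite[Thm. 20.9]{Ei} shows that
\begin{equation}\label{eq:res}
0\longrightarrow A(-2)^n\xrightarrow{\ Z\ }A(-1)^{2n}\xrightarrow{\ Z^TG\ }A^n
\end{equation}
is a free resolution of its cokernel $E$. So $E$ is a Cohen--Macaulay module of codimension $2$, whose support is the cone over $\Delta$. In particular $\Delta$ is nonempty and of pure codimension $2$.

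By Lemmas \ref{lem:even} and \ref{lem:codim2}, this cone is a union of conjugate subspaces $\Delta_1,\dots,\Delta_{n/2}$ of codimension $2$, whose $n$ equations are independent. Their pairwise intersections have codimension $2$ in the support of $E$. As $E$ is Cohen--Macaulay, it equals its module of sections over the complement of these intersections. There the $\Delta_i$ are disjoint. Therefore
$$E=E_1\oplus\dots\oplus E_{n/2},$$
where $E_i$ is the graded submodule of elements supported on $\Delta_i$.

Since (\ref{eq:res}) is linear, the projection onto $E_i$ lifts uniquely to an idempotent $e_i$ of (\ref{eq:res}), given by constant matrices. Frobenius permutes the $e_i$ cyclically. So the first two terms give decompositions
$$\bar k^n=\bigoplus Y_i,\qquad\bar k^{2n}=\bigoplus T_i,\qquad Z(x)Y_i\subseteq T_i,$$
with $\dim Y_i=2$ and $\dim T_i=4$. The map $Z(x):Y_i\to T_i$ fails to be injective exactly on $\Delta_i$.

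The complex (\ref{eq:res}) is self--dual with respect to $G$. The adjoints of the $e_i$ thus give another decomposition of $E$ whose $i$--th summand is supported on $\Delta_i$. Such a decomposition is unique, so each $e_i$ is self--adjoint. Hence the $T_i$ are mutually orthogonal and nondegenerate.

Identify the quadratic space $T_i$ with $(M_2(\bar k),\det)$. By (\ref{eq:Z}), for $y\in Y_i$ the matrix $Z(x)y$ has determinant identically zero. By unique factorization it has the form $\alpha\beta^T$, for polynomial vectors $\alpha,\beta$ whose bidegrees add up to $(1,1)$. Neither is constant, since otherwise $Z(x)|_{Y_i}$ would be given by a $2\times2$ matrix of linear forms, and would drop rank along a hypersurface. So, up to transposition,
$$Z(x)y=\alpha_i(x)\,\beta_i(y)^T\qquad(y\in Y_i),$$
with $\alpha_i,\beta_i$ linear and $\ker\alpha_i=\Delta_i$.

Put $X_i=\bigcap_{j\ne i}\Delta_j$, so that $\bar k^n=\bigoplus X_i$. We have shown that $Z(x)y=0$ for $x\in X_i$ and $y\in Y_j$ with $i\ne j$. Number the spaces so that Frobenius sends $i$ to $i+1$, and let $a\in K$ act as the scalar $a^{q^i}$ on $X_i$ and on $Y_i$. Both actions commute with Frobenius, so they are defined on $V$, and $Z(ax)y=Z(x)(ay)$. By Proposition \ref{prop:z}, the same identity holds for all $B\in\cL$.

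If the components of $\bullet$ lie in $\cL$, then $(ax)\bullet y=x\bullet(ay)$. So $K$ embeds in the middle nucleus of each isotopic semifield (see \cite[Sec. 2]{MP}).
\end{proof}

\begin{cor}
Let $p$ be sufficiently large with respect to $n$. A commutative semifield in the Knuth orbit of a presemifield produced by a lifting of dimension $n$ is isotopic to a field or to a Dickson semifield.
\end{cor}
\begin{proof}
Knuth operations permute the nuclei, and the middle nucleus of a commutative semifield contains the other two. By Theorem \ref{thm:lift} it contains $\F_{q^t}$, where $t=n/2$. By \cite{BLB}, a commutative semifield of odd order $q^{2t}$, with middle nucleus containing $\F_{q^t}$ and center containing $\F_q$, is isotopic to a field or to a Dickson semifield as soon as $q\ge4t^2-8t+2$.
\end{proof}

\end{document}
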